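\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\actdim}{\operatorname{actdim}}
\newcommand{\obdim}{\operatorname{obdim}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title{The action dimension of an Artin group from lifts of its Davis complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an Artin group whose nerve $L$ has dimension $d$. Davis and Huang
proved that $H_d(L;\zz/2)\neq0$ implies $\actdim A\ge 2d+2$, with equality
under the $K(\pi,1)$-Conjecture. We give a short proof which uses neither
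abelian subgroups nor the computation for right-angled Artin groups. We lift
the Coxeter group to $A$ in $2^{d+1}$ ways. The corresponding copies of the
Davis complex meet at one point like a product of $d+1$ tripods, and a count of
wall crossings keeps them apart at infinity. The Borsuk--Ulam argument then
gives the bound. A separate last section gives a short proof of the refinement
for obstructor dimension.
\smallskip

\noindent\textbf{AMS classification numbers}. Primary: 20F36, 20F55, 20F65.
Secondary: 57Q35, 57S30.
\end{abstract}

\section*{Introduction}
The \emph{action dimension} $\actdim\pi$ of a discrete group $\pi$ is the least
$m$ such that $\pi$ acts properly on a contractible $m$-manifold. A manifold
model for $B\pi$ gives an upper bound for it. Lower bounds are usually obtained
as in Bestvina--Kapovich--Kleiner \cite{bkk}, by finding in $\pi$ a coarse copy
of the infinite cone on a finite complex with nonzero van Kampen obstruction.

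Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m_{st}$ be the order
of $st$. Call $U\subseteq S$ \emph{spherical} when it generates a finite group
$W_U$. The nonempty spherical subsets are the simplices of the \emph{nerve}
$L$. The \emph{Artin group} $A$ has generators $a_s$, $s\in S$, and a relation
$a_sa_t\cdots=a_ta_s\cdots$, with $m_{st}$ letters on each side, whenever
$m_{st}<\infty$. It is the fundamental group of the Salvetti complex, a finite
complex of dimension $\dim L+1$ (see \cite{cd}). The
\emph{$K(\pi,1)$-Conjecture} asserts that this complex is aspherical.

Throughout, homology is reduced. (This matters only for $d=0$, where
$A=\zz$ must be excluded from the following statement.)

\begin{mainthm}[Davis--Huang \cite{dh}; Theorem~\ref{t:main} below]
Let $d=\dim L$ and assume $H_d(L;\zz/2)\neq0$. Then $\actdim A\ge 2d+2$.
Equality holds if $A$ satisfies the $K(\pi,1)$-Conjecture.
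\end{mainthm}

The proof in \cite{dh}, which is also the one followed in \cite{dls}, organizes
the centers of the irreducible spherical subgroups of $A$ by a flag subdivision
$L_\oslash$ of $L$. It finds the intersections of the resulting free abelian
subgroups from the homology of a hyperplane complement, and converts these to
coarse intersections. It then applies two theorems: the computation by
Avramidi, Davis, Okun and Schreve \cite{ados} of the van Kampen obstruction of
an octahedralization, and the main theorem of \cite{bkk}.

None of these steps occurs in our proof, which uses copies of $W$ in place of
abelian subgroups. The simplest example shows the idea. If $W$ is infinite
dihedral, its Cayley graph is a line and $A$ is free on $a,b$. Lift the line to
$A$ using positive letters. Then lift it again, changing the sign at a single
wall. The two lifts form a tripod, with legs
\[
baba\cdots,\qquad abab\cdots,\qquad a^{-1}bab\cdots.
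\]
In general, put $n=d+1$. A $d$-cycle in $L$ gives an infinite $n$-cycle $Z$ in
the Davis complex. We sort the walls of one finite subgroup $W_T$ of rank $n$
into $n$ layers. Each choice $\eps$ of one sign per layer gives a lift $Z^\eps$
of $Z$. The $2n$-cycle $\sum_\eps Z^\eps\times Z^{-\eps}$ meets the diagonal in
one point, is a manifold near that point, and moves away from the diagonal at
infinity. This is impossible in a contractible manifold of dimension less than
$2n$. Apart from textbook material, the only result quoted for the lower bound
is the homotopy type of the space of pairs of points in a contractible manifold.

Several ingredients have earlier sources. The signed lifts are the Mikado
braids of Dehornoy and Dyer (see \cite{dg,gobet}), and the signed count of wall
crossings goes back to Tits \cite{tits}. The product of tripods is the cone on
van Kampen's complex \cite{vk}; the use of the Borsuk--Ulam Theorem for such
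complexes is due to Flores, and its adaptation to group actions is in
\cite{bkk}. Our $2n$-cycle is modeled on the cycle in \cite[\S4]{ados}.
Obstructors which are not cones appear in \cite{yoon,banerjee}. The closest
relative of our configuration is Schreve's obstructor \cite{schreve}, which is
made from apartments in a spherical building.

Theorem~5.2 of \cite{dh} states the lower bound for the obstructor dimension of
$A$, whose definition requires a cone on a finite complex. Davis complexes do
not supply such a cone, so we prove that refinement separately in
Section~\ref{s:obdim}. There we do use the complex $L_\oslash$ and the central
elements of \cite{dh}, but our tools replace the hyperplane complement, the
coarse intersections and the appeal to \cite{ados}. The Main Theorem does not
depend on that section.

\section{Preliminaries}
All chains and cohomology classes have coefficients in $\zz/2$. A chain may be
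infinite, and we identify it with its support.

\subsection{Coxeter systems}
For the facts in this subsection see \cite{bourbaki} and
\cite[Ch.~4, 6, 7]{dbook}. Let $\ell$ be word length in $W$. We refer to the
reflections of $W$ also as \emph{walls}, and say that the edge $\{w,ws\}$ of
the Cayley graph \emph{crosses} the wall $wsw^{-1}$. Let $\Inv(w)$ be the set
of walls $r$ with $\ell(rw)<\ell(w)$. A wall \emph{separates} $u$ from $w$ if
it lies in exactly one of $\Inv(u)$, $\Inv(w)$. A geodesic crosses each wall
separating its endpoints once, and crosses no other wall. Write $\alpha_r$ for
the positive root of $r$. A \emph{spherical coset} is a coset $c=wW_U$ with $U$
spherical (possibly empty).
\begin{enumerate}
\item[(C1)] A spherical coset $c$ has a unique shortest element $\min c$, and
$\Inv(\min c)\subseteq\Inv(w)$ for all $w\in c$. If a wall $r$ separates two
elements of $c$, then $rc=c$.
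\item[(C2)] For every $w\in W$, the set $S\cap\Inv(w)$ is spherical.
\item[(C3)] A reflection $r$ lies in $W_U$ if and only if $\alpha_r$ lies in
the span of $\{\alpha_s\}_{s\in U}$.
\end{enumerate}

The \emph{Davis complex} $\Sigma$ is a locally finite complex with one cell for
each spherical coset. The cell $wW_U$ is a convex polytope of dimension $|U|$,
whose faces are the spherical cosets contained in it. The cell $W_U$ is the
convex hull, in the reflection representation of $W_U$, of the orbit of a point
in the open fundamental chamber. We triangulate $\Sigma$ by its barycentric
subdivision, so that a vertex is a spherical coset and a simplex is a chain of
them.

\subsection{Artin groups}
Let $\dist$ be the word metric on $A$. Under $a_s\mapsto s$, edge paths in $A$
project to edge paths in $W$. If $t_1\cdots t_k$ is a reduced word for $w$,
then $a_w=a_{t_1}\cdots a_{t_k}$ depends only on $w$ (see
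\cite[\S3.4]{dbook}). For $v\in W$, define a section of $A\to W$ by
\[
\lambda_v(w)=(a_{v^{-1}})^{-1}\,a_{v^{-1}w}.
\]

\begin{lemma}[cf.\ {\cite[\S4]{dg}}]\label{l:lift}
The map $\lambda_v:W\to A$ is $1$-Lipschitz. If a reduced word $t_1\cdots t_k$
for $w$ crosses the walls $r_1,\dots,r_k$ in this order, then
$\lambda_v(w)=a_{t_1}^{e_1}\cdots a_{t_k}^{e_k}$, where $e_j=-1$ if
$r_j\in\Inv(v)$ and $e_j=1$ otherwise.
\end{lemma}

\begin{proof}
We have $a_{us}=a_ua_s^{\pm1}$ according as $\ell(us)=\ell(u)\pm1$. Hence
$\lambda_v(us)=\lambda_v(u)a_s^{\pm1}$, with the minus sign exactly when the
wall $usu^{-1}$ separates $v$ from $u$. Apply this along the reduced word,
starting from $\lambda_v(1)=1$, and note that $r_j$ does not separate $1$ from
$t_1\cdots t_{j-1}$.
\end{proof}

Given a wall $r$ and any word $g=a_{t_1}^{e_1}\cdots a_{t_k}^{e_k}$ with
$e_j=\pm1$, let $\chi_r(g)$ be the sum of those $e_j$ for which the $j$th edge
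of the path $t_1\cdots t_k$ crosses $r$. This \emph{crossing number} depends
only on $g\in A$. Indeed, a cancelling pair of letters crosses one wall twice
with opposite signs, and the two sides of an Artin relation project to
geodesics with the same endpoints. From the definition:
\begin{equation}\label{e:cross}
\parbox{0.8\textwidth}{every edge path from $g$ to $g'$ in $A$ projects to a
path which crosses $r$ at least $|\chi_r(g)-\chi_r(g')|$ times.}
\end{equation}

\section{A configuration of Davis complexes}
From now on assume $H_d(L;\zz/2)\neq0$, and put $n=d+1$ and
$[n]=\{1,\dots,n\}$. Fix a nonzero $d$-cycle $C$ in $L$ and a simplex
$T=\{s_1,\dots,s_n\}$ of $C$. Then $T$ is a maximal spherical subset.

Let $Z$ be the sum of all cells $wW_U$ of $\Sigma$ with $U$ a $d$-simplex of
$C$. An $(n-1)$-cell $wW_{U'}$ is a face of exactly one of these cells for each
$d$-simplex of $C$ containing $U'$. The number of such simplices is even, so
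$Z$ is an $n$-cycle.

\subsection{Layers of walls}
Let $W_T$ act on $\rr^n$ as a reflection group, with the simple roots
$\alpha_{s_1},\dots,\alpha_{s_n}$ as coordinate functions $x_1,\dots,x_n$. Each
positive root of $W_T$ is a nonnegative combination of the $x_j$. The $i$th
\emph{layer} $R_i$ is the set of reflections $r\in W_T$ for which $x_i$ is the
last coordinate occurring in $\alpha_r$. In particular, $s_i\in R_i$.

\begin{lemma}\label{l:coset}
Choose $r_i\in R_i$ for each $i\in[n]$. Then $W_T$ is the only spherical coset
stabilized by all the $r_i$.
\end{lemma}

\begin{proof}
Suppose they stabilize $c=uW_U$, where $u=\min c$. By (C3), a reflection
stabilizes $c$ exactly when its root is in the span of
$\{u\alpha_s\}_{s\in U}$. The roots $\alpha_{r_i}$ form a triangular system, so
they have the same span as the $\alpha_{s_i}$. Hence $T$ stabilizes $c$. Let
$u'$ be a longest element of $c$. Then $T\subseteq\Inv(u')$ and
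$T\cap\Inv(u)=\emptyset$. By (C2) and the maximality of $T$, we have
$S\cap\Inv(u')=T$. Now (C1) gives $S\cap\Inv(u)=\emptyset$, that is, $u=1$.
Thus $T\subseteq U$, and $c=W_T$.
\end{proof}

Let $\eps\in\{\pm1\}^n$. Choose $x_1,x_2,\dots,x_n$ in turn, with $x_i$ of sign
$\eps_i$ and of very large absolute value compared with the earlier
coordinates. At the resulting point, $\alpha_r$ has sign $\eps_i$ for every
$r\in R_i$. So its chamber corresponds to an element $v\in W_T$ with
$\Inv(v)=\bigcup_{\eps_i=-1}R_i$. Put $\lambda_\eps=\lambda_v$, and for
$w\in W$ put
\[
I(w)=\{\,i\in[n]\mid R_i\cap\Inv(w)\neq\emptyset\,\}.
\]
By Lemma~\ref{l:lift}, $\lambda_\eps(w)$ depends only on $w$ and the
restriction $\eps|_{I(w)}$. The same lemma shows that, for $r\in R_i$,
\begin{equation}\label{e:chi}
\chi_r(\lambda_\eps(w))=
\begin{cases}\eps_i&\text{if } r\in\Inv(w),\\ 0&\text{otherwise.}\end{cases}
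\end{equation}
Call a pair $(w,w')\in W\times W$ \emph{full} if $I(w)\cup I(w')=[n]$.

\begin{lemma}\label{l:diverge}
For each $\eps$ and each $D>0$, only finitely many full pairs $(w,w')$ satisfy
$\dist(\lambda_\eps(w),\lambda_{-\eps}(w'))\le D$.
\end{lemma}

\begin{proof}
Given such a pair, choose $r_i\in R_i\cap(\Inv(w)\cup\Inv(w'))$ for each $i$.
By \eqref{e:chi}, $\chi_{r_i}$ takes different values at $\lambda_\eps(w)$ and
$\lambda_{-\eps}(w')$. By \eqref{e:cross}, there is a path of length at most
$D$ from $w$ to $w'$ which crosses every $r_i$. Hence
$\ell(w^{-1}r_iw)<2D$, and there are only finitely many possibilities for the
list $(r_i,\,w^{-1}r_iw)_{i\in[n]}$. If $w$ and $gw$ give the same list, then
$g$ commutes with each $r_i$. In that case the $r_i$ stabilize $gW_T$, so
$g\in W_T$ by Lemma~\ref{l:coset}. This leaves finitely many possibilities for
$w$, and $w'$ is within distance $D$ of $w$.
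\end{proof}

\subsection{Doubling}\label{ss:double}
Let $X$ be a locally finite simplicial complex in which each vertex $c$ carries
a label $I(c)\subseteq[n]$. For a simplex $\sigma$, let $I(\sigma)$ be the
union of the labels of its vertices. For $\eps\in\{\pm1\}^n$, put
$c^\eps=(c,\eps|_{I(c)})$ and $\sigma^\eps=\{c^\eps\mid c\in\sigma\}$. The
$\sigma^\eps$ are the simplices of a complex $\widehat X$. In other words,
$\widehat X$ consists of $2^n$ copies of $X$, and two copies share $\sigma$
exactly when their signs agree on $I(\sigma)$. Let $\iota$ be the involution of
$\widehat X\times\widehat X$ which exchanges the factors.

\begin{lemma}\label{l:cycle}
Let $Y$ be a $k$-cycle in $X$, with copies $Y^\eps$ in $\widehat X$. Then
\[
\Omega(Y)=\sum_\eps Y^\eps\times Y^{-\eps}
\]
is an $\iota$-invariant $2k$-cycle. Its cells are the
$\sigma^\eps\times\tau^{-\eps}$, where $\sigma,\tau$ are $k$-simplices of $Y$
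with $I(\sigma)\cup I(\tau)=[n]$.
\end{lemma}

\begin{proof}
Each summand is a cycle, and $\iota$ permutes the summands. The cell
$\sigma^\eps\times\tau^{-\eps}$ occurs in
$2^{\,n-|I(\sigma)\cup I(\tau)|}$ of them.
\end{proof}

\subsection{The doubled Davis complex}
Apply this construction to $\Sigma$ with the labels $I(c)=I(\min c)$, and put
$\Omega=\Omega(Z)$. The smallest coset in an $n$-simplex $\sigma$ is a
singleton $\{w_\sigma\}$, and $I(\sigma)=I(w_\sigma)$ by (C1). Therefore
\begin{equation}\label{e:full}
(w_\sigma,w_\tau)\text{ is full for every $2n$-cell }
\sigma^\eps\times\tau^{-\eps}\text{ of }\Omega.
\end{equation}
The vertex $W_T$ has empty label, so it gives a single vertex $o$ of
$\widehat\Sigma$.

\begin{lemma}\label{l:fixed}
The only fixed point of $\iota$ on $\Omega$ is $(o,o)$. Near this point,
$\Omega$ is PL homeomorphic to $\rr^{2n}$.
\end{lemma}

\begin{proof}
Let $\sigma^\eps\times\tau^{-\eps}$ be a $2n$-cell of $\Omega$. A common vertex
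of $\sigma^\eps$ and $\tau^{-\eps}$ has the form $c^\eps=c^{-\eps}$, so
$I(c)=\emptyset$. The coset $c$ contains $w_\sigma$ and $w_\tau$. By
\eqref{e:full}, each layer contains a wall separating $\min c$ from $w_\sigma$
or from $w_\tau$. These walls stabilize $c$ by (C1), so $c=W_T$ by
Lemma~\ref{l:coset}. Thus no point other than $(o,o)$ is fixed.

The cell $W_T$ is a polytope $P\subset\rr^n$ centered at $0$. It belongs to
$Z$, and its interior is open in $\Sigma$. Put
\[
f_i=\min_{r\in R_i}\alpha_r .
\]
The function $f_i$ depends only on $x_1,\dots,x_i$, and for fixed
$x_1,\dots,x_{i-1}$ it is an increasing homeomorphism of the $x_i$-line onto
$\rr$. So $(f_1,\dots,f_n)$ is a PL homeomorphism of $\rr^n$ fixing $0$. By
(C1), $\alpha_r$ is negative at the barycenter of a face $c$ of $P$ exactly
when $r\in\Inv(\min c)$. Each simplex $\sigma$ of $P$ lies in a closed chamber,
so no root changes sign on it. Hence, for $x$ in the relative interior of
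$\sigma$,
\[
I(\sigma)=\{\,i\mid f_i(x)<0\,\}.
\]
In the coordinates $f_i$, then, $\widehat\Sigma$ near $o$ is a product of $n$
tripods. Each tripod consists of two lines $\rr^{(+1)}$, $\rr^{(-1)}$ glued
along $[0,\infty)$, and $Z^\eps$ is the product of the lines $\rr^{(\eps_i)}$.
So near $(o,o)$ the cycle $\Omega$ is the product of $n$ copies of
\[
\rr^{(+1)}\times\rr^{(-1)}+\rr^{(-1)}\times\rr^{(+1)}.
\]
This is the sum of the six quadrants which are products of two different legs
of the tripod. Numbering the legs $1,2,3$, these quadrants fit together in the
cyclic order $12,13,23,21,31,32$ to form a plane.
\end{proof}

\section{The Borsuk--Ulam obstruction}
For a free involution, let $\omega$ denote the degree one cohomology class on
the quotient which classifies the double cover. We need two facts. First, for a
free simplicial involution on $S^{k-1}$, the class $\omega^{k-1}$ is nonzero on
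the fundamental class of the quotient; this follows from the Gysin sequence.
Second, the space of unordered pairs of distinct points in a contractible
$m$-manifold is homotopy equivalent to $\rr P^{m-1}$ (see
\cite[Lemma~6]{bkk}), so $\omega^m=0$ on that space. The next lemma is a form
of the usual Borsuk--Ulam argument.

\begin{lemma}\label{l:bu}
Let $F:\widehat\Sigma\to M$ be a continuous map to a contractible $m$-manifold.
If the set $N=\{(y,y')\in\Omega\mid F(y)=F(y')\}$ is compact, then $m\ge2n$.
\end{lemma}

\begin{proof}
Subdivide $\Omega$ so that $\Omega/\iota$ is a simplicial complex, and let $p$
be the image of $(o,o)$. By Lemma~\ref{l:fixed}, $\Omega\to\Omega/\iota$ is a
double cover away from $p$. So $\Omega/\iota$ is a $2n$-cycle, and $\omega$ is
defined on the complement of $p$. By the same lemma, the link $\Lambda$ of $p$
is a free quotient of $S^{2n-1}$. Hence
$\langle\omega^{2n-1},\Lambda\rangle=1$.

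Let $B$ be the sum of the finitely many $2n$-simplices of $\Omega/\iota$ which
meet $N/\iota$. It contains the star of $p$. If a $(2n-1)$-simplex meets
$N/\iota$, then all the $2n$-simplices containing it belong to $B$, and their
number is even. So $\partial B$ misses $N/\iota$. Removing the star of $p$ from
$B$ gives a homology from $\Lambda$ to $\partial B$ in the complement of $p$.
Thus $\langle\omega^{2n-1},\partial B\rangle=1$.

On the other hand, $F\times F$ induces a map from $\partial B$ to the space of
unordered pairs of distinct points of $M$, compatible with the double covers.
So $\omega^m=0$ on $\partial B$, and therefore $m>2n-1$.
\end{proof}

\section{The action dimension of $A$}
\begin{theorem}\label{t:main}
If $d=\dim L$ and $H_d(L;\zz/2)\neq0$, then $\actdim A\ge2d+2$. If in addition
the Salvetti complex is aspherical, then $BA$ has a manifold model of dimension
$2d+2$, and $\actdim A=2d+2$.
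\end{theorem}

\begin{proof}
Let $A$ act properly on a contractible manifold $M$. Since $\lambda_\eps(w)$
depends on $\eps$ only through $\eps|_{I(w)}$, the formula
$\Phi(c^\eps)=\lambda_\eps(\min c)$ defines a map from the vertices of
$\widehat\Sigma$ to $A$. Spherical cosets have bounded diameter, and the
$\lambda_\eps$ are $1$-Lipschitz. So there is a finite ball $E$ about $1\in A$
such that $\Phi(y')\in\Phi(y)E$ whenever $y$ and $y'$ are vertices of one
simplex.

By induction over skeleta, we find a map $F:\widehat\Sigma\to M$ and a compact
set $Q\subseteq M$ such that
\begin{equation}\label{e:control}
F(\rho)\subseteq\Phi(y)Q\quad\text{for each simplex $\rho$ and each vertex $y$
of $\rho$.}
\end{equation}
On vertices, let $F$ be $\Phi$ followed by an orbit map. Given $F$ and $Q$ for
the $j$-skeleton, choose a compact set $Q'$ within which $EQ$ contracts to a
point. For each $(j+1)$-simplex $\rho$ pick a vertex $y$. Then
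$F(\partial\rho)\subseteq\Phi(y)EQ$, so $F$ extends over $\rho$ with values in
$\Phi(y)Q'$. Now \eqref{e:control} holds on the $(j+1)$-skeleton with $EQ'$ in
place of $Q$. The induction ends after $n$ steps.

Because the action is proper, there is a $D$ such that
$gQ\cap g'Q\neq\emptyset$ implies $\dist(g,g')\le D$. Suppose that a $2n$-cell
$\sigma^\eps\times\tau^{-\eps}$ of $\Omega$ contains a point $(y,y')$ with
$F(y)=F(y')$. By \eqref{e:control},
$\dist(\lambda_\eps(w_\sigma),\lambda_{-\eps}(w_\tau))\le D$. By
\eqref{e:full}, Lemma~\ref{l:diverge} and the local finiteness of $\Sigma$,
there are only finitely many such cells. Lemma~\ref{l:bu} now gives
$\dim M\ge2n=2d+2$.

For the second assertion, recall Stallings' theorem that a finite $n$-complex
is homotopy equivalent to a compact polyhedron in $\rr^{2n}$ (see \cite{dr}).
Apply it to the Salvetti complex and take an open regular neighborhood. This is
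a $2n$-manifold model for $BA$, and $A$ acts properly on its contractible
universal cover.
\end{proof}

\begin{remark}
A proof of the $K(\pi,1)$-Conjecture for all Artin groups is announced in
\cite{openai}. We have not used it. It would make the equality unconditional.
\end{remark}

\section{The obstructor dimension of $A$}\label{s:obdim}
We use the definitions of \cite{bkk} in the form given in \cite[\S3]{dh}. The
\emph{deleted product} of a finite complex is the union of the products of its
pairs of disjoint simplices. The complex is an \emph{$m$-obstructor} if
$\omega^m\neq0$ on the quotient of its deleted product by $\iota$. One has
$\obdim A\ge m+2$ if the vertex set of the triangulated infinite cone on an
$m$-obstructor has a proper Lipschitz map to $A$ under which cones on disjoint
simplices diverge. A bi-Lipschitz embedding, for the Euclidean cone metric, has
these properties.

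Let $J$ be the join of $n$ three-point sets. We use van Kampen's classical
computation (\cite{vk}; see \cite[\S2]{bkk}): the unordered pairs of disjoint
$d$-simplices of $J$ form a cycle on which $\omega^{2d}$ is nonzero.

\begin{theorem}[{\cite[Theorem~5.2]{dh}}]
If $d=\dim L$ and $H_d(L;\zz/2)\neq0$, then $\obdim A\ge2d+2$.
\end{theorem}

\begin{proof}
Let $V$ be the set of nonempty spherical subsets with connected Coxeter
diagram. Join two of them if one contains the other, or if they are disjoint
and commute elementwise. Let $K$ be the flag complex on this graph; it is the
complex $L_\oslash$ of \cite{dh}.
\smallskip

\noindent\textbf{Step 1:} \emph{$\dim K\le d$ and $H_d(K;\zz/2)\neq0$.}
The maximal members of a simplex of $K$ commute, so the union of its members is
spherical. Each member, being connected, has an element lying in no member
properly contained in it. These elements are distinct, so $\dim K\le d$.
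Choosing a component of each nonempty spherical set gives a simplicial map from
the barycentric subdivision of $L$ to $K$. Choosing an element of each $U\in V$
gives a simplicial map $K\to L$. The composite sends the barycenter of each
simplex to one of its vertices, so it is homotopic to the identity. Hence
$H_d(L;\zz/2)$ injects into $H_d(K;\zz/2)$.
\smallskip

\noindent\textbf{Step 2:} \emph{The obstructor.}
Let $Y$ be a nonzero $d$-cycle in $K$ and $\{U_1,\dots,U_n\}$ a simplex of $Y$.
Label $U_i$ by $\{i\}$ and all other vertices by $\emptyset$, and form
$\widehat K$ as in subsection~\ref{ss:double}. Since $K$ is flag and
$\dim K\le d$, each other vertex $U$ is nonadjacent to some $U_{i(U)}$. Take
$[n]\times\{-1,0,1\}$ as the vertex set of $J$. Then
\[
q(U_i^\eps)=(i,\eps_i),\qquad q(U^\eps)=(i(U),0)
\]
defines a simplicial map $q:\widehat K\to J$.

For a cell $\sigma^\eps\times\tau^{-\eps}$ of $\Omega(Y)$, the simplices
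$q(\sigma^\eps)$ and $q(\tau^{-\eps})$ are disjoint. They cannot share
$(i,\pm1)$, because the signs are opposite. They cannot share $(i,0)$, because
one of $\sigma,\tau$ contains $U_i$ by Lemma~\ref{l:cycle}. So $\Omega(Y)$ lies
in the deleted product of $\widehat K$, and $q\times q$ maps it equivariantly
to the deleted product of $J$.

The cycle $q_*Y^\eps$ lies in the $d$-sphere $J_\eps\subset J$ spanned by the
vertices $(i,0)$ and $(i,\eps_i)$. It contains the simplex
$\{(i,\eps_i)\}_{i\in[n]}$ exactly once, so $q_*Y^\eps=J_\eps$. Thus
$\Omega(Y)$ maps to $\sum_\eps J_\eps\times J_{-\eps}$. In this sum, pairs of
$d$-simplices sharing a vertex $(i,0)$ cancel, and each disjoint pair occurs
once. Passing to quotients by $\iota$, van Kampen's computation shows that
$\omega^{2d}$ is nonzero on $\Omega(Y)/\iota$. So $\widehat K$ is a
$2d$-obstructor.
\smallskip

\noindent\textbf{Step 3:} \emph{The embedding.}
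For $U\in V$, let $w_U$ be the longest element of $W_U$ and put
$z_U=(a_{w_U})^2$. If $s\in U$, then $s'=w_Usw_U$ lies in $U$, and
$a_sa_{w_U}=a_sa_{sw_U}a_{s'}=a_{w_U}a_{s'}$. So $z_U$ commutes with $a_s$ for
$s\in U$, and hence with $z_{U'}$ for $U'$ adjacent to $U$. Realize the cone on
$\widehat K$ as a union of coordinate orthants in $\rr^V$, by sending
$U_i^\eps$ to $\eps_ie_{U_i}$ and every other $U^\eps$ to the basis vector
$e_U$. On its integer points define
\[
\phi(x)=\prod_{U\in V}z_U^{\,x_U}.
\]
On each orthant the nontrivial factors commute, so $\phi$ is well defined and
Lipschitz.

For $U\in V$, list its elements $t_1,\dots,t_k$ so that each one after the
first is joined in the Coxeter diagram to an earlier one. In the root
$t_k\cdots t_2\alpha_{t_1}$, each reflection $t_j$ adds a positive multiple of
$\alpha_{t_j}$. By (C3), the reflection $r(U)$ with this root lies in $W_{U'}$
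exactly when $U\subseteq U'$. Crossing numbers are additive on the kernel of
$A\to W$, and $\chi_r(z_{U'})$ is $2$ for $r\in W_{U'}$ and $0$ otherwise.
Therefore
\[
\chi_{r(U)}(\phi(x))=2\sum_{U'\supseteq U}x_{U'}.
\]
As $U$ varies, the right-hand sides define a triangular, invertible linear map
of $\rr^V$. By \eqref{e:cross}, there is a $\delta>0$ with
$\dist(\phi(x),\phi(x'))\ge\delta\|x-x'\|$ for all $x,x'$. So $\phi$ is a
bi-Lipschitz embedding, and $\obdim A\ge2d+2$.
\end{proof}

\end{document}
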